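# Superconductivity in High Magnetic Field: Threshold of the Gapless State and Opening of the Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the boundary of the gapless state of a three-dimensional s-wave superconductor with a triangular Abrikosov lattice. All Landau levels are allowed to mix, and the number $n_c$ of occupied levels is taken large. The quasiparticle spectrum has exact zeros for every pairing amplitude below a critical value $\Delta_c$, of order $\hbar\omega_c\sqrt{n_c}\,\ln n_c$, and is fully gapped above it. We obtain asymptotically exact closed expressions for $\Delta_c$, for the lowest band near the threshold, and for the rise of the gap from zero to the minigap of an isolated vortex.

## I. MOTIVATION

In a clean type-II superconductor at high field the pairing acts on quantized Landau levels, and the order parameter is a vortex lattice [1,2]. Dukan and Tešanović [3] showed that the quasiparticle spectrum is then gapless at isolated points of the magnetic Brillouin zone. Their solution is analytic for pairing within one Landau level and numerical when a few levels are mixed. At low fields, in contrast, the excitations are vortex core states separated from zero by a minigap [4]. The gap must open somewhere between these limits.

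Where it opens has so far only been estimated. The branch-crossing estimate of Ref. [3] gives a critical $\Delta/\hbar\omega_c$ that grows exponentially with the Landau index. Norman, MacDonald and Akera [5] followed the crossover numerically. Antonenko, Fu and Glazman [6,7] computed the topological phase diagram of the two-dimensional problem for a few filled levels, and estimated that the last gap closing occurs at $\Delta/\hbar\omega_c\sim\sqrt{n_c}$. Nodes of the high-field state in three dimensions have recently been studied as Weyl points [8].

The work closest to ours is that of Mel'nikov and Silaev [9] on finite vortex clusters. Within a quasiclassical tight-binding approximation they found that tunneling suppresses the minigap below a spacing $(\xi_0/2)\ln(k_F\xi_0)$, where $\xi_0$ is the coherence length. The logarithmic scale is theirs. So is the picture of a precessing trajectory that hops whenever it points at a neighboring core, which builds on Ref. [10].

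Here we solve the infinite lattice, starting from the full Bogoliubov-de Gennes (BdG) operator and controlling the errors. Hops in different directions do not commute, and this fixes a sharp threshold. We prove both the existence of exact zeros below it and the absence of zeros above it.

Section II states the results. Section III treats bounded pairing amplitudes, Section IV the core states, and Section V the tunneling between cores. Section VI completes the proof, and Section VII gives the thermodynamic and tunneling consequences.

## II. THE QUASIPARTICLE EXCITATION SPECTRUM

We set $\hbar=m=l_H=1$, where $l_H$ is the magnetic length. Then $\hbar\omega_c=1$ and $n_c\simeq E_F=k_F^2/2$. As in the main part of Ref. [3], the field is uniform, the order parameter has the Abrikosov form, and the Zeeman term is omitted. At momentum $k_z$ along the field, put $k^2=k_F^2-k_z^2$, which may be negative. The BdG operator is

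$$H=\tau_z\xi+\Delta\hat\psi,\qquad \xi=\tfrac12(\mathbf P^2-k^2),\qquad \hat\psi=\psi\tau_++\bar\psi\tau_- ,\tag{1}$$

with $\mathbf P=-i\nabla-\tau_z\mathbf A$, $\mathbf A=\frac12(-y,x)$ and $\tau_\pm=(\tau_x\pm i\tau_y)/2$.

The vortices form a triangular lattice $\Lambda$ with cell area $\pi$ and spacing $d=(2\pi/\sqrt3)^{1/2}$. The nearest neighbors $R_1,\dots,R_6$ lie at angles $0,\pi/3,\dots,5\pi/3$. With $z=x+iy$ and $\sigma$ the Weierstrass function of $\Lambda$,

$$\psi(z)=\sigma(z)e^{-|z|^2/2},\qquad \psi(z+R)=\varsigma_R\,e^{iR\times\mathbf r}\psi(z),\tag{2}$$

where $\varsigma_R=1$ for $R\in2\Lambda$ and $\varsigma_R=-1$ otherwise. This is the order parameter of Ref. [3] up to gauge, origin and normalization. Our $\Delta$ is its slope at a vortex.

For $|z|<d$ the product formula for $\sigma$ gives

$$\psi=z\exp\Big(-\tfrac12|z|^2-\sum_{j\ge1}a_jz^{6j}\Big),\qquad a_j=\frac1{6j}\sum_{R\ne0}R^{-6j}.\tag{3}$$

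The nearest neighbors contribute $6d^{-6j}$ to the last sum, and all other sites together contribute less than $d^{-6j}$ in modulus. Hence $a_j>0$ and $|\psi(z)|\ge\psi(|z|)$. Define

$$W(s)=\int_0^s\psi(x)\,dx,\qquad S=W(d)\approx0.727 .$$

By (2), $W(s)+W(d-s)=S$. The spectrum is governed by two parameters,

$$\delta=\frac{\Delta}{k},\qquad \kappa(k)=\Big(\frac{8k}{\delta d}\Big)^{1/2}e^{-S\delta}.\tag{4}$$

The tunneling phase $\kappa$ increases with $k$ and decreases with $\Delta$. Write $\kappa_F=\kappa(k_F)$. Let $E_1(\mathbf q,k)$ be the lowest nonnegative eigenvalue at Bloch vector $\mathbf q$, and let $E_g$ be its infimum over $\mathbf q$ and $k_z$. We prove three statements.

**(A) Threshold.** For each $\varepsilon>0$ there is a $k_1$ such that the following holds for all $k_F\ge k_1$ and all $\Delta>0$. If $\kappa_F\ge\pi/4+\varepsilon$, zero is an exact eigenvalue at $\mathbf q=0$ for some $k_z$. If $\kappa_F\le\pi/4-\varepsilon$, then $E_g>0$. In terms of the Lambert function $W_L$, the threshold is

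$$\Delta_c=\frac{k_F}{2S}\Big[W_L\Big(\frac{256\,S\,k_F}{\pi^2d}\Big)+o(1)\Big]\simeq\frac{\sqrt{2n_c}}{4S}\ln n_c .\tag{5}$$

**(B) Gap.** If $k_F\to\infty$ with $\kappa_F\le\pi/4$ and $\Delta/k_F^3\to0$, then

$$E_g=\frac{\Delta}{\pi k_F}\Big[\arcsin\big(\cos^3\kappa_F-\sin^3\kappa_F\big)+o(1)\Big].\tag{6}$$

**(C) Lowest band.** If $k\to\infty$ with $\kappa$ bounded and $\Delta/k^3\to0$, then uniformly in $\mathbf q$

$$E_1=\delta\Big[\frac12-\frac{\beta}{2\pi}+o(1)\Big],\qquad \cos\beta=\tfrac12\operatorname{tr}M,\quad 0\le\beta\le\pi.\tag{7}$$

Here

$$M=e^{-i\alpha_6\rho_3}e^{-i\alpha_5\rho_2}e^{-i\alpha_4\rho_1}e^{-i\alpha_3\rho_3}e^{-i\alpha_2\rho_2}e^{-i\alpha_1\rho_1},\qquad \alpha_j=\kappa\sin\big(kd-\tfrac\pi4+\mathbf q\cdot R_j\big),\tag{8}$$

and $\rho_1,\rho_2,\rho_3$ are Pauli matrices.

We need the symmetries of (1). It commutes with the magnetic translations

$$(T_R\Phi)(\mathbf r)=\operatorname{diag}(1,\varsigma_R)\,e^{i\tau_zR\times\mathbf r/2}\,\Phi(\mathbf r-R),\qquad T_RT_{R'}=e^{iR\times R'/2}T_{R+R'} .$$

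The Bloch space $\mathcal H_{\mathbf q}$ is defined by $T_{R_1}=e^{i\mathbf q\cdot R_1}$ and $T_{2R_3}=e^{2i\mathbf q\cdot R_3}$. Its cell contains two vortices. The inversion $(I\Phi)(\mathbf r)=\tau_z\Phi(-\mathbf r)$ commutes with $H$, obeys $IT_RI=T_{-R}$, and acts within $\mathcal H_0$.

The antiunitary map $(\Theta_0\Phi)(\mathbf r)=\tau_x\bar\Phi(-\mathbf r)$ anticommutes with $H$ and $I$, and $\Theta_0T_R=\varsigma_RT_{-R}\Theta_0$. Therefore $\Theta=\Theta_0\,e^{-i\mathbf q\cdot R_3}T_{R_3}$ preserves $\mathcal H_{\mathbf q}$, anticommutes with $H$, and has $\Theta^2=-1$. The eigenvalues thus come in pairs $\pm E_j$, with $0\le E_1\le E_2\le\cdots$.

At $\mathbf q=0$, $\Theta$ reverses parity. An isolated pair $\pm E_1$ then consists of one even and one odd level, each continuous in $k$. If the even level changes sign, there is an exact zero. This is the parity criterion familiar from inversion-symmetric band theory [11].

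Finally, let $P_\pm=P_x\pm iP_y$ and $\psi_1=(\partial_z-\bar z/2)\psi$, so that $|\psi_1|$ is periodic and $\psi_1(0)=1$. Using $(\partial_{\bar z}+z/2)\psi=0$, we have

$$P_-P_+=\mathbf P^2-\tau_z,\qquad[\tau_z\xi,P_+]=-P_+,\qquad[\hat\psi,P_+]=2i\bar\psi_1\tau_- .\tag{9}$$

Below, $c$ and $C$ denote positive constants.

## III. THE GAPLESS POINTS AT BOUNDED PAIRING

We first show that for any fixed $\Delta_0$ there is an exact zero whenever $\Delta\le\Delta_0$ and $k_F$ is large enough.

In $\mathcal H_0$ each Landau level has one electron state and one hole state. They are exchanged by $\Theta$, so their parities are opposite. Let $\Delta_{nm}$ be the element of $V=\Delta\hat\psi$ between electron level $n$ and hole level $m$.

The operator $P_+$ lowers the electron index and raises the hole index. The last commutator in (9) has no $\tau_+$ component, so $(n+1)|\Delta_{n+1,m}|^2=(m+1)|\Delta_{n,m+1}|^2$. With $N=n+m$ this gives

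$$|\Delta_{nm}|^2=D_N\binom Nn2^{-N}\le\frac{D_N}{\sqrt N},\qquad\sum_{N\le N'}D_N\le(N'+1)\|V\|^2 .\tag{10}$$

Fix $L$ and take $N_0\gg L$. Averaging over $n\in[N_0,2N_0]$, we find an $n$ for which $\sum_{|N-2n|\le2L}D_N\le CL\Delta_0^2$. If $\Pi$ projects on the levels within $L$ of this $n$, then $\|\Pi V\Pi\|\le CL\Delta_0N_0^{-1/4}$.

Let $k^2/2$ run from $n+\frac14$ to $n+\frac34$. Take $E=\pm\frac12$ anywhere on this interval, or $E=0$ at its ends. The resolvent $\mathcal G=(\tau_z\xi-E)^{-1}$ satisfies $\|\mathcal G\|\le4$ and $\|\mathcal G(1-\Pi)\|\le1/(L-1)$. Hence

$$\|(\mathcal GV)^2\|\le\|V\|\Big(16\|\Pi V\Pi\|+\frac{8\|V\|}{L-1}\Big)<1,$$

if first $L$ and then $N_0$ is chosen large.

No eigenvalue therefore crosses these values of $E$ as $V$ is switched on. Exactly one pair stays in $(-\frac12,\frac12)$, and its even member changes sign, as it does for $V=0$. This gives an exact zero as soon as $E_F\ge2N_0+1$.

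## IV. THE SPECTRUM OF THE VORTEX CORES

From now on $\Delta\to\infty$. Put

$$K=\max(\operatorname{Re}k,\Delta^{1/3}),\qquad\ell=(K/\Delta)^{1/2},\qquad\Omega=\Delta\ell .$$

These define the core size $\ell$ and the core energy $\Omega$. We only need values of $k$ for which $\ell\to0$.

*Localization.* We have $H^2=\xi^2+\Delta^2|\psi|^2+\Delta\tau_z[\xi,\hat\psi]$. The expectation of the last term is at most $C\Delta\|\mathbf P\Phi\|\|\Phi\|$, and $\|\mathbf P\Phi\|\le K\|\Phi\|+\|\xi\Phi\|/K$. Therefore

$$\tfrac12\|\xi\Phi\|^2+\Delta^2\|\psi\Phi\|^2\le\|H\Phi\|^2+C\Omega^2\|\Phi\|^2 .\tag{11}$$

A normalized state with $\|H\Phi\|\le C\Omega$ thus has $\|\psi\Phi\|\le C\ell$ and $\|\mathbf P\Phi\|\le CK$.

Cut such a state off at distance $\ell^{1/2}$ from each vortex, and move the pieces to the origin with $T_R^{-1}$. The discarded part has norm $O(\ell^{1/2})$. On the pieces, $H$ can be replaced by

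$$H_0=\tau_z\xi_p+\Delta(z\tau_++\bar z\tau_-),\qquad\xi_p=\tfrac12(p^2-k^2).$$

Indeed, the cutoff, the vector potential and $\psi-z$ give errors of order $K\ell^{-1/2}$, $K\ell^{1/2}$ and $\Delta\ell^{3/2}$, each at most $C\Omega\ell^{1/2}$. The argument applies to whole spectral subspaces, and also in reverse. Within $[-C\Omega,C\Omega]$, the spectrum in $\mathcal H_{\mathbf q}$ is therefore two copies of the discrete spectrum of $H_0$, up to $o(\Omega)$.

*The linear vortex.* $H_0$ conserves $J=L_z-\tau_z/2$, whose eigenvalues $j$ are half-integers. Let $\theta$ be the direction of $\mathbf p$, and set $\tau_\theta=-ie^{i\theta}\tau_++ie^{-i\theta}\tau_-$ and $\Gamma=p\,\tau_\theta$. Direct calculation gives

$$H_0^2=\xi_p^2+\Delta^2r^2+\Delta\Gamma,\qquad\{H_0,\Gamma\}=\Delta(2J-\tau_z).\tag{12}$$

A zero mode would need $2j=\langle\tau_z\rangle$. One Nambu component would then vanish, and the equation would force the other to vanish too. So $H_0$ has no zero mode for any real $k^2$.

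Up to a factor $\Delta^{2/3}$, the spectrum of $H_0$ depends only on $k^2/\Delta^{2/3}$. For large negative values of this ratio, (11) gives a gap directly. By compactness, for any $k_0$ that is a fixed multiple of $\Delta^{1/3}$,

$$E_1\ge c\,\Delta^{2/3}\qquad\text{for all }k^2\le k_0^2 .\tag{13}$$

For $k\ge k_0$ the semiclassical parameter is $h=\delta/\Omega=(\Delta/k^3)^{1/2}$. Take the vector field $\mathbf X=\xi_p\,\mathbf p/\max(p,k)$. It obeys $|\mathbf X|\le|\xi_p|$ and $\operatorname{div}\mathbf X\ge k-4|\xi_p|/k$, and we also have $|p-k|\le2|\xi_p|/k$. Expanding $\|(\Delta\nabla_p+\mathbf X)\Phi\|^2\ge0$ and using (12), we obtain for normalized states with $\|H_0\Phi\|\le C\Omega$

$$\|H_0\Phi\|^2\ge\Omega^2\big(\langle1+\tau_\theta\rangle-Ch\big).\tag{14}$$

As $h\to0$, states of energy $o(\Omega)$ therefore have $p\simeq k$ and carry the $\tau_\theta=-1$ spinor

$$e_\theta=2^{-1/2}\big(e^{i\theta/2},\,-ie^{-i\theta/2}\big)^T .$$

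The anticommutator in (12) then gives $E=-\delta\,[j+o(1)]$ for eigenvalues of order $\delta$. At fixed $j$, $H_0^2$ reduces near $p=k$ to the oscillator $-\Delta^2\partial_p^2+k^2(p-k)^2+\Delta k\tau_\theta$. This has one zero level, followed by a gap $2\Omega^2$. So the low levels of $H_0$ are simple and lie at $\delta(\mathbb Z+\frac12)+o(\delta)$, as expected from Ref. [4].

*A ladder in the lattice.* The errors $o(\Omega)$ above are too large to resolve the spacing $\delta$ when $h\to0$. We use instead the operator $U=P_+/k$, which preserves $\mathcal H_{\mathbf q}$. By (9),

$$[H,U]+\delta U=\delta B,\qquad B=2i\bar\psi_1\tau_-+U-U/\delta .$$

Let $\Pi$ now project on energies $|E|\le h^{1/2}\Omega$. On its range $\|U\Phi\|^2=[1+O(h)]\|\Phi\|^2$. By localization and (14), matrix elements of $\Pi B\Pi$ reduce, up to $o(1)$, to those of $2i\tau_-+e^{i\theta}$ in the spinor $e_\theta$. These vanish, because $e_\theta^\dagger\tau_-e_\theta=ie^{i\theta}/2$. So $\|\Pi B\Pi\|\to0$ as $h\to0$ and $\delta\to\infty$.

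Suppose the normalized state $\Phi$ has energies in an interval $\mathcal I\subset[-3\delta,3\delta]$ with center $E$. Then $\|HU\Phi\|\le C\delta$, so $\|(1-\Pi)U\Phi\|\le Ch^{1/2}$. Moreover,

$$(H-E+\delta)\,\Pi U\Phi=\Pi U(H-E)\Phi+\delta\,\Pi B\Phi .$$

The min-max principle and the symmetry $\Theta$ now give the following rule, in units of $\delta$.

> **Shift rule.** Each of the intervals $\mathcal I\pm1$, widened by $\eta$ at both ends, contains at least as many eigenvalues as $\mathcal I$. Here $\eta\to0$ as $h\to0$ and $\delta\to\infty$.

Fix $k_0$ with $h(k_0)$ so small that $\eta\le0.01$ for $k\ge k_0$ and large $\delta$. We also require the low levels of $H_0$ at $k_0$ to be within $0.01$ of half-integers.

Call $x\in[0,1]$ *free* if it is farther than $0.03$ from the spectrum. Then $x\pm1$ are farther than $0.02$ from it. For free $x<x'$, the rule shows that $(x,x')$ and $(x-1,x'-1)$ hold equally many eigenvalues. So the number of eigenvalues in $(x-1,x)$ is the same for all free $x$. At $k=k_0$ this number is two.

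Whenever it is two, $[0,1]$ holds at most four eigenvalues, and some $x\in(0,\frac12)$ lies at least $0.05$ from the spectrum. The property that a free point exists and the number is two is thus both open and closed in $k$. It therefore holds for all $k\ge k_0$ with $\delta$ large.

For such an $x$, the interval $(-x,x)$ holds either no eigenvalue or two.

- If it holds none, $E_1$ and $E_2$ are the only eigenvalues in $(x,1-x)$. Raising $[-E_2,-E_1]$ gives $|E_1+E_2-1|\le\eta$.
- If it holds two, $\pm E_1$ are the only eigenvalues in $(x-1,1-x)$. Raising $-E_1$ gives $E_2\le1-E_1+\eta$, and lowering $E_2$ gives $E_2\ge1-E_1-\eta$.

In both cases, restoring units,

$$|E_1+E_2-\delta|\le\eta\,\delta .\tag{15}$$

*Well separated cores.* Suppose $k\ge k_0$ and $\delta\ge C_1\ln\Delta$, with $C_1$ large. We use an exponential weight [12]. Let $w=10\,w_0\ln\Delta$, where $w_0$ is smooth and periodic, vanishes within $d/8$ of $\Lambda$, and equals 1 beyond $d/4$. Then

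$$e^wHe^{-w}=H+\tau_z\big(i\nabla w\cdot\mathbf P+\tfrac12\nabla^2w-\tfrac12|\nabla w|^2\big).$$

Since $|\nabla w_0|\le C|\psi|$, integration by parts gives

$$\|\nabla w_0\cdot\mathbf P\Phi\|\le C\big(k\|\psi\Phi\|+\|\xi\Phi\|/k+\|\Phi\|\big).$$

Apply (11) to $\Phi_w=e^w\Phi$, where $\Phi$ is the eigenfunction of $E_1$. For large $C_1$ the extra terms are absorbed, and $\|\psi\Phi_w\|\le C\ell\|\Phi_w\|$. Most of $\Phi_w$ then lies where $w=0$, so $\|\Phi_w\|\le2\|\Phi\|$.

Thus $\Phi$ and $\mathbf P\Phi/k$ are $O(\Delta^{-10})$ outside the discs of radius $d/4$. The larger of the two cut-off pieces of $\Phi$ can be placed on either vortex of the cell. This gives two orthogonal approximate eigenfunctions, so either $E_2-E_1$ or $2E_1$ is $o(\delta)$. By (15) and continuity from $k_0$, the first alternative holds:

$$E_1=\delta\big[\tfrac12+O(\eta)+o(1)\big]\qquad(k\ge k_0,\ \delta\ge C_1\ln\Delta).\tag{16}$$

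Since $\kappa\to0$ here, this proves (C) in this range.

## V. THE TUNNELING BETWEEN VORTICES

It remains to treat bounded $\kappa$ with $\delta\le C_1\ln\Delta$. Then $\delta$ is of order $\ln k$. We write $\lesssim$ for inequalities that hold up to a power of $\ln k$, so that $e^{-S\delta}\lesssim k^{-1/2}$. Put

$$\gamma=\frac{W(d/5)}{4S}<\frac18,\qquad t=k^{-1/2+\gamma}.$$

Then $e^{-\delta W(d/5)}\lesssim k^{-2\gamma}$. By (15), it suffices to construct one approximate eigenfunction with error $o(\delta)$.

*Superposition of trajectories.* Let $\mathbf n=(\cos\theta,\sin\theta)$ and $\mathbf n_\perp=\partial_\theta\mathbf n$, and put $s=\mathbf n\cdot\mathbf r$ and $b=\mathbf n_\perp\cdot\mathbf r$. An *amplitude* is a smooth spinor $\Phi(\theta,\mathbf r)$, antiperiodic in $\theta$ and supported in a fixed disc. It has *size* $a$ if it and each of its derivatives are $\lesssim a$. For antiperiodic coefficients $f_R(\theta)$, define

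$$\Psi[\Phi,f]=\sqrt k\int_0^{2\pi}d\theta\sum_Rf_R(\theta)\,T_R\big(e^{iks}\Phi\big).\tag{17}$$

We require that $\sum_Rf_RT_R$ satisfy the Bloch conditions under multiplication from the left. Then $f$ has two independent components, and $\Psi\in\mathcal H_{\mathbf q}$.

Multiplication by $T_R$ from the right acts on $f$ as a $2\times2$ matrix $Z_R$. The translation algebra gives

$$Z_{\pm R_j}=e^{\pm i\mathbf q\cdot R_j}\rho_j\quad(j=1,2,3),\qquad\rho_j^2=1,\qquad\rho_1\rho_2\rho_3=i .$$

Matrices $Z_R$ with parallel $R$ commute. Also, $\Psi[T_R\Phi,f]=\Psi[\Phi,e^{ik\mathbf n\cdot R}Z_Rf]$.

We need two norm estimates. In $\|\Psi\|^2$, the integral over $\mathbf r$ gives a kernel that decays rapidly in $k|\mathbf n-\mathbf n'|$. Schur's test therefore yields $\|\Psi[\Phi,f]\|\lesssim a\|f\|$ for an amplitude of size $a$.

Suppose further that $\Phi$ has size 1, that $|\Phi|\lesssim k^{-2\gamma}$ for $r\ge d/4$, and that $\|f'\|\lesssim kt\|f\|$. We may then drop the overlaps between different $R$, put $\theta'=\theta$ in $f$ and $\Phi$, and linearize the phase. The $\theta'$ integral sets $b=0$, and

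$$\|\Psi[\Phi,f]\|^2=2\pi\int d\theta\,|f|^2\int ds\,|\Phi(\theta,s\mathbf n)|^2+O(k^{-\gamma})\|f\|^2 .\tag{18}$$

Acting on $e^{iks}\Phi$, the operator $H$ becomes $k\mathcal A+\mathcal K$, where

$$\mathcal A=-i\tau_z\partial_s+\tfrac b2+\delta\hat\psi,\qquad\mathcal K=\tfrac12\tau_z\mathbf P^2 .$$

Take $f=e^{-i\nu\theta}g$, where $g$ solves

$$\frac ik\,g'=\sum_Rv_R(\theta)\,e^{ik\mathbf n\cdot R}Z_R\,g\tag{19}$$

with finitely many coefficients $v_R$. Use $be^{iks}=(ik)^{-1}\partial_\theta e^{iks}$ and integrate by parts. For any amplitude $G$ this gives the exact identity

$$H\Psi[\Phi,f]=k\,\Psi[\mathcal R,f]-\nu\,\Psi[G,f],\tag{20}$$

$$\mathcal R=\Big(\mathcal A+\frac{\mathcal K}k\Big)\Phi+bG-\frac ik\partial_\theta G-\sum_Rv_RT_RG .$$

We shall choose $\Phi$, $G$ and $v$ so that $\mathcal R$ has size $t^3$.

*The zero mode on a line.* Let $A$ be the restriction of $\mathcal A$ to the line $b=0$. Write $\psi(s\mathbf n)=s\,\mu\,e^{i(\theta+\vartheta)}$ with $\mu>0$. By (3), $\mu$ and $\vartheta$ are smooth and even for $|s|<d$, and $\vartheta=O(s^6)$. The spinor

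$$\varphi=2^{-1/2}\big(e^{i\theta/2}u,\,-ie^{-i\theta/2}\bar u\big)^T,\qquad u=|u|\,e^{i(\vartheta+\zeta)/2},$$

solves $A\varphi=0$ if

$$\partial_s\ln|u|=-\delta s\mu\cos\zeta,\qquad\partial_s\zeta=2\delta s\mu\sin\zeta-\partial_s\vartheta .$$

Fix a small $r_0$ with $W(d-2r_0)\ge(1-2\gamma)S$. Integrate backwards from $\zeta(d-r_0)=0$, and normalize by $|u(0)|=(\delta/\pi)^{1/4}$. This direction is stable and $|\partial_s\vartheta|\le Cs\mu$, so $\zeta=O(1/\delta)$. The solution is even in $s$, and

$$|u|=(\delta/\pi)^{1/4}\exp\Big(-\delta\int_0^{|s|}s'\mu\,ds'\Big)\,[1+O(1/\delta)]\lesssim e^{-\delta W(|s|)} .$$

The differentiated equations are stable in the same direction, so every derivative of $u$ is $\lesssim|u|$. When $\mathbf n$ points at a nearest neighbor, $\vartheta=\zeta=0$ and $u=(\delta/\pi)^{1/4}e^{-\delta W(|s|)}$ exactly.

Let $\chi(s)$ be an even cutoff equal to 1 for $|s|\le d-2r_0$ and to 0 for $|s|\ge d-r_0$. Let $\chi_\perp$ be an even cutoff in $b$, equal to 1 near $b=0$ and supported in $|b|\le\delta^{-1/4}$. Define

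$$\Phi_0=\chi\chi_\perp\varphi,\qquad G_0=-\Big[\frac12+\delta\,\frac{\hat\psi(s,b)-\hat\psi(s,0)}b\Big]\Phi_0,\qquad F_0=-i\tau_z\chi'\chi_\perp\varphi .$$

Then $\mathcal A\Phi_0+bG_0=F_0$, and $F_0$ has size $t$. On the line, $\partial_b\hat\psi=-\tau_\theta+O(s^2)$. Hence $\|\Phi_0\|=1+o(1)$ and $\|G_0+\delta\Phi_0\|=O(1)$ in $L^2(ds)$.

*The linear problem.* We claim that for any amplitude $F$ of size $a$ there are $\Phi$, $G$ and finitely many $v_R$, all of size $a$, such that

$$\mathcal A\Phi+bG-\sum_Rv_RT_RG_0=F\tag{21}$$

up to an error of size $k^{-2}a$. Moreover, $v_R$ vanishes unless $|\mathbf n_\perp\cdot R|\le\delta^{-1/4}$. This is a bordered problem of Grushin type [13].

Let $G_R$ be the restriction of $T_RG_0$ to $b=0$. On a long fixed segment $|s|\le L$, with Dirichlet conditions, consider

$$Q=A^2+\delta^{-1}\sum_R|G_R\rangle\langle G_R| .$$

We first show that $Q\ge c\delta$. Otherwise there are normalized $Y$ with $\langle Y,QY\rangle=o(\delta)$. Since

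$$\|AY\|^2\ge\|Y'\|^2+\delta^2\|\psi Y\|^2-C\delta\|Y\|^2,\tag{22}$$

they concentrate within $O(\delta^{-1/2})$ of the finitely many vortices near the segment. Rescale around a vortex $R$ that carries a finite fraction of the norm, undo $T_R$, and rotate the spinor by $\theta$.

A subsequence converges to a nonzero solution of $(-i\tau_z\partial_s+s\tau_x-b\tau_y)Y=0$, where $b$ is the rescaled impact parameter. The square of this operator is $-\partial_s^2+s^2+\tau_y+b^2$. So $b=0$, and $Y$ is the Gaussian with $\tau_y=-1$. Up to a constant factor, this is also the limit of $G_R/\delta$. The second term of $Q$ is then of order $\delta$, a contradiction.

Now solve $QY=F|_{b=0}$. Differentiating this equation shows that $Y$ has size $a$.

To see that $Y$ decays, take a weight $w(s)$ that vanishes on the support of $F$. Outside that support, let it grow at rate $c_1\delta$ wherever $s\mathbf n$ is farther than $d/4$ from $\Lambda$, and stay constant elsewhere. Conjugation by $e^w$ has two effects.

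- The real part of the form $\|AY\|^2$ is lowered by $\|w'Y\|^2$. Applying (22) to $Y$ cut off away from the vortices bounds this by $\frac12\|AY\|^2+C\|Y\|^2$, for a small $c_1$ independent of $L$.
- The rank-one terms change by an exponentially small amount. This is because $w$ is constant within $d/5$ of the center of $G_R$, and $|G_R|\lesssim e^{-\delta W(d/5)}$ beyond that distance.

Coercivity survives, so $\|e^wY\|\le\|F\|$. For $L$ large, $Y$ is therefore below $k^{-4}a$ on $|s|\ge L-4d$. By interpolation, its derivatives there are $\lesssim k^{-2}a$.

Set $\Phi=\chi_\perp AY$, cut off near $s=\pm L$. Set $v_R=-\delta^{-1}\langle G_R,Y\rangle$ for $|R|\le L-2d$. Then (21) holds on $b=0$ to the stated accuracy. Subtract from the remainder its value on the line, multiplied by $\chi_\perp$. What is left is smoothly divisible by $b$, which defines $G$ and proves the claim.

*Iteration.* For $(\Phi_0,G_0,v=0)$ the residual $\mathcal R$ equals $F_0$ plus a term of size $1/k$, so it has size $t$. Solve (21) with $F=-\mathcal R$ and add the solution. Each term left over contains a correction multiplied by $1/k$ or by another correction, so the new residual has size $t^2$. A second step reduces it to $t^3$.

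The resulting $v_R$, $\Phi-\Phi_0$ and $G-G_0$ have size $t$. Since $kt^3\to0$, Eqs. (18) and (20) give

$$\|(H-\nu\delta)\Psi\|\le C\|\Psi\|\tag{23}$$

for any bounded complex $\nu$ for which $f$ is antiperiodic.

The construction commutes with two symmetries. The map $\Phi\mapsto\tau_x\Phi(\pi-\theta,-x,y)$ anticommutes with $\mathcal A$, $\mathcal K$, $b$ and $\partial_\theta$, commutes with $Q$, and reverses the signs of $\Phi_0$ and $G_0$. Hence the $R=0$ coefficient obeys $v_0(\pi-\theta)=-v_0(\theta)$. Inversion gives

$$\tau_z\Phi(\theta+\pi,-\mathbf r)=i\Phi(\theta,\mathbf r),\qquad v_R(\theta+\pi)=v_{-R}(\theta).\tag{24}$$

The scalar term $v_0$ therefore integrates to zero over $[0,\pi]$ and over $[\pi,2\pi]$. It drops out of the evolution of $g$ over both half circles.

*The hopping amplitudes.* Let $\mathbf n$ be parallel or antiparallel to $R\ne0$. Take the scalar product of the first-step equation (21) on the line with $\varphi_R=T_R\Phi_0|_{b=0}$.

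The term containing $A$ is $\lesssim t^2$, because $A\varphi_R$ has size $t$. The terms with $R'\ne R$ are $\lesssim tk^{-2\gamma}$, because at each point one of $\varphi_R$ and $G_{R'}$ is at least $d/5$ from its center. The second step changes $v_R$ by $\lesssim t^2$. Since $\langle\varphi_R,G_R\rangle=-\delta+O(1)$,

$$v_R=-\delta^{-1}\langle\varphi_R,F_0\rangle\,[1+o(1)]+O(k^{-1/2-\gamma/2}).$$

For $|R|>d$ the overlap $\langle\varphi_R,F_0\rangle$ belongs to the error term. For $R=\pm d\mathbf n$, the identity $W(s)+W(d-s)=S$ gives

$$\langle\varphi_R,F_0\rangle=-i\int\chi'(s)\,u(s)\,(\chi u)(s\mp d)\,ds=\pm i\sqrt{\delta/\pi}\;e^{-S\delta}.$$

To leading order, then,

$$v_{\pm d\mathbf n}=\mp\,i\,\frac{e^{-S\delta}}{\sqrt{\pi\delta}} .\tag{25}$$

*One revolution.* Each $v_R$ with $R\neq0$ is supported on two shrinking arcs around the directions $\pm R$. There are finitely many $R$, so the arcs of nonparallel vectors are disjoint for large $\delta$. On each arc all matrices in (19) commute, and the equation is integrated exactly by an exponential.

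Stationary phase at the center $\theta_*$ of an arc gives

$$k\int v_R\,e^{ik\mathbf n\cdot R}d\theta=v_R(\theta_*)\sqrt{\frac{2\pi k}{|R|}}\;e^{\pm i(k|R|-\pi/4)}+o(1),$$

with the sign of $\mathbf n\cdot R$. Only nearest neighbors survive. By (25) and (4), the arc around $R_j$ multiplies $g$ by $e^{-i\alpha_j\rho_j}+o(1)$, where $\rho_{j+3}=\rho_j$. A full revolution therefore multiplies $g$ by $M+o(1)$.

Choose $g(0)$ to be an eigenvector of this matrix. Then $f$ is antiperiodic when $-e^{2\pi i\nu}$ is the corresponding eigenvalue. We may thus take $\nu=\frac12-\beta/2\pi+o(1)$.

By (23), $H$ has an eigenvalue $\delta[\frac12-\beta/2\pi+o(1)]$. It lies in $[0,\delta/2]$ up to $o(\delta)$, so by (15) it equals $E_1$ to the same accuracy. This proves (C).

At $\mathbf q=0$ we can also fix the parity. There $f_{-R}=f_R$, and (19) has period $\pi$. By (24), $\Psi$ is even if $if(\theta+\pi)=f(\theta)$. All the $\alpha_j$ equal $\alpha=\kappa\sin(kd-\pi/4)$, and half a revolution gives a matrix in $SU(2)$ with

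$$\tfrac12\operatorname{tr}\big(e^{-i\alpha\rho_3}e^{-i\alpha\rho_2}e^{-i\alpha\rho_1}\big)=\cos^3\alpha+\sin^3\alpha .$$

The parity condition requires the eigenvalue of this matrix to be $-ie^{i\pi\nu}$. So $H$ has an even eigenvalue

$$E_{\rm even}=\frac\delta\pi\Big[\arcsin\big(\cos^3\alpha+\sin^3\alpha\big)+o(1)\Big].\tag{26}$$

## VI. THE OPENING OF THE GAP

Let $\kappa_F\ge\pi/4+\varepsilon$, with $\varepsilon$ small. Choose $\Delta_0$ so large that the estimates of Sections IV and V have the required accuracy for $\Delta\ge\Delta_0$. For $\Delta\le\Delta_0$, Section III gives a zero.

For $\Delta>\Delta_0$, choose $k_*\le k_F$ with $\kappa(k_*)=\pi/4+\varepsilon$. On $[k_*-2\pi/d,\,k_*]$ the function $\kappa$ is constant up to $o(1)$. On some subinterval, $\alpha$ therefore passes between $-\pi/4+\varepsilon/2$ and $-\pi/4-\varepsilon/2$.

By (15) and (26), exactly one pair of levels lies in $(-\delta/2,\delta/2)$ on this subinterval. Its even member changes sign, so there is an exact zero.

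Now let $\kappa_F\le\pi/4$. Then $\kappa(k)\le\kappa_F$ for every $k_z$ with real $k$. Each half of the product (8) has half-trace

$$\cos\alpha_i\cos\alpha_{i+1}\cos\alpha_{i+2}+\sin\alpha_i\sin\alpha_{i+1}\sin\alpha_{i+2}\ \ge\ \cos^3\kappa_F-\sin^3\kappa_F\ \ge\ 0,$$

with $i=1$ or $4$. The triangle inequality on $SU(2)$ gives $\beta\le2\arccos(\cos^3\kappa_F-\sin^3\kappa_F)$. Hence, for all $\mathbf q$,

$$\frac12-\frac\beta{2\pi}\ge\frac1\pi\arcsin\big(\cos^3\kappa_F-\sin^3\kappa_F\big).\tag{27}$$

Three estimates together cover every $k_z$:

- Eq. (13) applies for $k^2\le k_0^2$.
- Eq. (16) applies for $k\ge k_0$ with $\delta\ge C_1\ln\Delta$.
- Eqs. (7) and (27) apply for the remaining $k$.

If $\kappa_F\le\pi/4-\varepsilon$, all three lower bounds are positive. This completes the proof of (A). Solving $\kappa_F=\pi/4$ gives $2S\delta\,e^{2S\delta}=256Sk_F/\pi^2d$, which is (5).

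Finally, suppose also that $\Delta/k_F^3\to0$. Then $\Delta^{2/3}\gg\Delta/k_F$, so the first range does not affect $E_g$. In the second range, $k\le k_F/2$ gives $E_1\ge\Delta/2k_F$, while for $k\ge k_F/2$ we have $\eta\to0$. Since $\delta\ge\Delta/k_F$, the three estimates give (6) as a lower bound.

The bound is attained at $\mathbf q=0$, for a $k$ within $2\pi/d$ of $k_F$ at which $\sin(kd-\pi/4)=-1$. This proves (B).

## VII. THERMODYNAMIC AND TUNNELING PROPERTIES

Above the threshold the density of states vanishes for $|E|<E_g$. The quasiparticle heat capacity is then activated, and the zero-temperature conductance to a normal tip vanishes for $|eV|<E_g$ at every tip position. The algebraic laws of Ref. [3] can therefore hold down to zero energy only below $\Delta_c$.

Near the threshold,

$$\kappa_F\simeq\frac\pi4\,e^{-S(\Delta-\Delta_c)/k_F}.$$

The limiting curve (6) starts linearly in $\Delta-\Delta_c$. It approaches the minigap $\Delta/2k_F$ over a range $\Delta-\Delta_c\sim\hbar v_F/l_H$, which is narrower than $\Delta_c$ by a factor of order $\ln n_c$.

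Below the threshold the zeros are numerous. The argument of Section VI gives one in every interval of $k$ of length $2\pi/d$ on which $\kappa$ is bounded and exceeds $\pi/4+\varepsilon$. When $\kappa_F\ge\pi/4+2\varepsilon$ and $\Delta$ is large, there are at least of order $\Delta/\ln^2\Delta$ such intervals.

For the two-dimensional system of Refs. [6,7], $k^2/2$ is the chemical potential. Our results place its first gap closing at

$$\mu^*\simeq\frac{2S^2\Delta^2}{\hbar\omega_c\,\ln^2(\Delta/\hbar\omega_c)} .$$

At large filling this lies below the estimate $\mu^*\sim\Delta^2/\hbar\omega_c$ by the square of a logarithm.

## VIII. CONCLUSION

The gapless spectrum of the Abrikosov lattice survives the mixing of arbitrarily many Landau levels, up to the amplitude (5). Beyond this amplitude the spectrum is gapped for all momenta. The threshold is reached when the tunneling phase between neighboring cores equals $\pi/4$, and the gap then follows (6).

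These results are asymptotic in $n_c$, and we have not estimated how large $n_c$ must be. They concern the prescribed order parameter (2), without disorder or Zeeman splitting. A self-consistent order parameter would contain higher Landau components near the threshold, and we have not treated that case. Nor have we determined the dispersion at the nodes, which sets the low-temperature exponents on the gapless side.

## REFERENCES

1. A. A. Abrikosov, Sov. Phys. JETP **5**, 1174 (1957).
2. H. Akera, A. H. MacDonald, S. M. Girvin and M. R. Norman, Phys. Rev. Lett. **67**, 2375 (1991).
3. S. Dukan and Z. Tešanović, Phys. Rev. B **49**, 13017 (1994).
4. C. Caroli, P. G. de Gennes and J. Matricon, Phys. Lett. **9**, 307 (1964).
5. M. R. Norman, A. H. MacDonald and H. Akera, Phys. Rev. B **51**, 5927 (1995).
6. D. S. Antonenko, L. Fu and L. I. Glazman, arXiv:2409.15266.
7. D. S. Antonenko, L. Fu and L. I. Glazman, arXiv:2601.00108.
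8. N. Manoj, V. Peri and J. Alicea, arXiv:2602.11396.
9. A. S. Mel'nikov and M. A. Silaev, JETP Lett. **83**, 578 (2006); A. S. Mel'nikov, D. A. Ryzhov and M. A. Silaev, Phys. Rev. B **78**, 064513 (2008).
10. N. B. Kopnin and G. E. Volovik, JETP Lett. **64**, 690 (1996).
11. T. L. Hughes, E. Prodan and B. A. Bernevig, Phys. Rev. B **83**, 245132 (2011); A. M. Turner, Y. Zhang, R. S. K. Mong and A. Vishwanath, Phys. Rev. B **85**, 165120 (2012).
12. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
13. J. Sjöstrand and M. Zworski, Ann. Inst. Fourier **57**, 2095 (2007).
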